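\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\prob}[1]{\ensuremath{\mathsf{#1}}\xspace}
\newcommand{\Tarski}{\prob{Tarski}}
\newcommand{\UEOPL}{\prob{UEOPL}}
\newcommand{\Sparse}{\prob{SparseTarski}}
\newcommand{\Rounded}{\prob{Rounded}}
\newcommand{\Game}{\prob{NetworkGame}}
\newcommand{\Sand}{\prob{Sandpile}}
\newcommand{\MinMax}{\prob{MinMax}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}
\newcommand{\bits}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
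\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\amp}{amp}

\title{Tarski Fixed Points Are Hard Without Circuits:\\ Rounded Linear Systems, Supermodular Games and Sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that finding a Tarski fixed point is hard for explicit problems whose input contains no circuit. If $A$ is a non-negative matrix with spectral radius below one, then Tarski's theorem gives an integer solution of $x=\lfloor Ax+b\rfloor$. We prove that finding one is polynomial-time equivalent to the Tarski problem for arbitrary circuit-defined maps in which each coordinate depends on a bounded number of coordinates. So are three further problems: finding a pure equilibrium of a linear-quadratic supermodular game with integer actions, finding a stable representative of a directed sandpile configuration, and solving the equations of a simple stochastic game with an added amplifier gate. We also reduce Unique End of Potential Line (\UEOPL) to all of these problems in subexponential time. Under each of several cryptographic assumptions, none of them has a polynomial-time algorithm. Under a weak exponential-time hypothesis for \UEOPL, they require quasi-polynomial time. Such bounds were previously known only for maps given by Boolean circuits.
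\end{abstract}

{\small\paragraph{AI usage disclosure.} The results, proofs and text of this paper were produced by an AI model.}

\section{Introduction}

Tarski's theorem~\cite{Tarski55} guarantees a fixed point for every order-preserving map from a complete lattice to itself. In the associated search problem \Tarski, the lattice is an integer grid whose width is written in binary, and the map is given by a Boolean circuit. The task is to return a fixed point, or two points which show that the map is not monotone.

Interest in this problem comes from its applications. Pure equilibria of supermodular games are Tarski fixed points, and parity games, mean-payoff games and simple stochastic games all reduce to \Tarski~\cite{EPRY20}. In concrete applications the map is usually a short list of arithmetic formulas that is monotone by inspection.

Recent work has separated the general problem from its best-known applications. Chen et al.~\cite{CGLRY26} proved a super-polynomial query lower bound for \Tarski. Batziou, Fearnley, Hollender and Savani~\cite{BFHS26} then showed that it has no polynomial-time algorithm under cryptographic assumptions, using maps that contain arbitrary Boolean circuits. On the other hand, parity games, mean-payoff games and simple stochastic games can now be solved in polynomial time~\cite{Ope26,Fea26}. This leaves open whether the hardness of \Tarski belongs to the problems to which the theorem is applied, or only to the circuit encoding.

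\paragraph{Our contribution.}
We show that the hardness is already present in very simple explicit problems. We consider the following four.
\begin{itemize}
\item \emph{Rounded linear systems.} Given $A\ge0$ with spectral radius below one, and a vector $b$, find an integer vector with $x=\lfloor Ax+b\rfloor$. Without the floor this is Gaussian elimination.
\item \emph{Supermodular games.} Find a pure Nash equilibrium of a linear-quadratic network game with strategic complements and integer actions. These games include price competition with linear demand when prices are whole numbers.
\item \emph{Sandpiles.} Given a chip configuration on a directed multigraph with a sink, find any stable configuration equivalent to it.
\item \emph{Min-max equations.} Solve a system over $[0,1]$ built from minimum, maximum, average, and the amplifier $y\mapsto 2y-\frac12$ clipped to $[0,1]$. Without the amplifier these are the equations of a simple stochastic game.
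\end{itemize}

Our first result is a completeness theorem. All four problems are polynomial-time equivalent to \Tarski with bounded in-degree, where each output coordinate is computed by an arbitrary circuit from a bounded number of input coordinates. This covers every supermodular game of bounded degree with one-dimensional actions and best responses given by circuits.

Our second result is that \UEOPL with $n$-bit potentials reduces to \Tarski with in-degree two, with an overhead of $2^{O(\sqrt n)}$. It follows that all of the conditional time lower bounds of~\cite{BFHS26} hold for each of the four problems. They hold even for systems in which every equation has the form
\[
x_i=\pm1,\qquad x_i=x_j+x_k,\qquad\text{or}\qquad x_i=\lfloor x_j/2\rfloor .
\]
To our knowledge, these are the first circuit-free special cases of \Tarski with super-polynomial time lower bounds, conditional or otherwise.

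We do not prove that \Tarski with unbounded in-degree reduces to these problems, and Section~\ref{sec:tech} explains why a direct extension of our method cannot do so. Our networks are directed, and the case of symmetric $A$ also remains open.

\subsection{Related Work}

\paragraph{Query complexity.}
Nested binary search finds a fixed point on a $d$-dimensional grid of width $n$ with $O(\log^d n)$ queries~\cite{DQY11}. Two dimensions require $\Omega(\log^2 n)$ queries~\cite{EPRY20}, and this many suffice in three~\cite{FPS22}. Chen et al.~\cite{CGLRY26} showed that for fixed $d$ the answer is $(\log n)^{\Theta(\log d)}$. Query bounds do not apply to explicit problems, where the algorithm sees the whole formula.

\paragraph{Tarski and Total Search Problems.}
\Tarski lies in $\mathsf{PPAD}\cap\mathsf{PLS}$~\cite{EPRY20}, which equals $\mathsf{CLS}$~\cite{FGHS23}. Our problems reduce to \Tarski, so they are not $\mathsf{NP}$-hard unless $\mathsf{NP}=\mathsf{coNP}$. Related decision problems are $\mathsf{NP}$-complete. Examples are halting of chip-firing on directed multigraphs~\cite{FL16}, and the existence of a solution to min-max linear equations with one variable below a threshold~\cite{CLSS25}. Such results do not address the task of finding an arbitrary solution when one is guaranteed.

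\paragraph{Monotone Computation.}
A non-monotone function can be computed monotonically once it is added to a function that grows fast enough. This idea underlies Berkowitz's theorem on slice functions~\cite{Ber82} and Hrube\v{s}'s $\eps$-sensitive computations~\cite{Hru19}. Holroyd, Levine and Winkler~\cite{HLW15} showed that every increasing function that is linear plus periodic can be built from adding, copying and rounded division. Hrube\v{s} and Pudl\'ak~\cite{HP17} reduced monotone real gates of constant arity to addition and arbitrary unary monotone gates. Lemma~\ref{lem:universal} is an efficient counterpart of these last two results. It uses only rounded linear gates, and its cost is polynomial in the size of a circuit for the function.

\paragraph{Cryptographic Lower Bounds.}
Hard instances of \UEOPL come from verifiable lines, following~\cite{BPR15,HY17}. We use the constructions of~\cite{EFKP20,KS17,BCH22,Cho26}, with the parameters worked out in~\cite{BFHS26}.

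\section{Preliminaries}

We write $\bits{\ell}=\{0,\dots,2^\ell-1\}$ and identify its elements with $\ell$-bit strings. Inequalities and floors of vectors are taken coordinate-wise. We use $\|x\|$ for the maximum norm, $\rho(A)$ for the spectral radius, $\med$ for the median of three numbers, and $\ind{\cdot}$ for the indicator of a condition. Input numbers are rational and written in binary, and logarithms are to base two. Reductions are many-one unless we say otherwise.

\paragraph{Unique end of potential line.}
This problem is due to Fearnley, Gordon, Mehta and Savani~\cite{FGMS20}.

\begin{definition}[\UEOPL]
The input consists of circuits $S,P:\bits m\to\bits m$ and $V:\bits m\to\bits n$, where $P(0)=0\ne S(0)$ and $V(0)=0$. A solution is any of the following.
\begin{description}
\item[(U1)] A vertex $v$ with $P(S(v))\ne v$.
\item[(UV1)] A vertex $v$ with $S(v)\ne v$, $P(S(v))=v$ and $V(S(v))\le V(v)$.
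\item[(UV2)] A vertex $v\ne0$ with $S(P(v))\ne v$.
\item[(UV3)] Distinct vertices $u,v$, neither fixed by $S$, with $V(u)=V(v)$ or $V(u)<V(v)<V(S(u))$.
\end{description}
\end{definition}

\paragraph{Sparse Tarski.}
A \emph{violation} of a function $f$ is a pair $x\le y$ with $f(x)\not\le f(y)$.

\begin{definition}[$k$-\Sparse]
The input is a map $f:\bits\ell^d\to\bits\ell^d$. Each coordinate $f_i$ is given by a Boolean circuit that reads at most $k$ of the $d$ input coordinates. Find a fixed point of $f$ or a violation of $f$.
\end{definition}

\paragraph{Rounded linear systems.}
For $A\ge0$, we have $\rho(A)<1$ if and only if $I-A$ has a non-negative inverse. The condition in the next definition can therefore be checked in polynomial time.

\begin{definition}[\Rounded]
Given a $d\times d$ matrix $A\ge0$ with $\rho(A)<1$ and a vector $b$, find $x\in\Z^d$ with $x=\lfloor Ax+b\rfloor$.
\end{definition}

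An instance is \emph{simple} if each equation is $x_i=1$, $x_i=-1$, $x_i=x_j+x_k$ or $x_i=\lfloor x_j/2\rfloor$, where $j,k\ne i$ and we allow $j=k$.

\paragraph{Network games.}
We use the linear-quadratic payoffs of~\cite{BCZ06}. They can be read as the revenue of a firm that sets a price and faces linear demand. The game is supermodular because the weights are non-negative.

\begin{definition}[\Game]
Player $i$ chooses $x_i\in\{0,\dots,U_i\}$ and receives
\[
x_i\Bigl(\alpha_i+\sum_{j\ne i}g_{ij}x_j-\tfrac12x_i\Bigr).
\]
Given the numbers $U_i$, $\alpha_i$ and $g_{ij}\ge0$, find a pure Nash equilibrium.
\end{definition}

\paragraph{Sandpiles.}
Consider a directed multigraph on vertices $1,\dots,d$ and a sink that is reachable from all of them. Let $e_{ji}$ be the number of edges from $j$ to $i$, written in binary, and let $\deg_j$ be the out-degree of $j$. A \emph{configuration} assigns a number of chips $c_i\ge0$ to each non-sink vertex, and is \emph{stable} if $c_i<\deg_i$ for all $i$. \emph{Firing} a vertex sends one chip along each of its outgoing edges~\cite{Dha90}. Two configurations are \emph{equivalent} if they differ by an integer combination of firings.

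\begin{definition}[\Sand]
Given such a multigraph and a configuration $c$, find a stable configuration equivalent to $c$.
\end{definition}

\paragraph{Min-max equations.}
Let $\amp(y)=\med(0,\,2y-\frac12,\,1)$.

\begin{definition}[\MinMax]
Each variable $x_i$ has one equation, whose right-hand side is $0$, $1$, $\frac12(x_j+x_k)$, $\min(x_j,x_k)$, $\max(x_j,x_k)$ or $\amp(x_j)$. Find a rational solution in $[0,1]^d$.
\end{definition}

\section{Technical Overview}

We now state our main theorem.

\begin{theorem}\label{thm:main}
Fix any $k\ge2$.
\begin{enumerate}
\item The problems $k$-\Sparse, \Rounded, \Game and \Sand are equivalent under polynomial-time reductions. The problem \MinMax is equivalent to them under polynomial-time Turing reductions.
\item A \UEOPL instance of size $N$ with $n$-bit potentials reduces to each of these problems in time $\poly(N)\cdot2^{O(\sqrt n)}$. For \MinMax this is a Turing reduction.
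\end{enumerate}
Both parts still hold if \Rounded is restricted to simple instances, or to matrices with $\rho(A)<1/2$ and at most three non-zero entries per row. They also hold if \Game is restricted to games in which each player is influenced by at most two others, with weights in $\{\frac12,1,2\}$.
\end{theorem}

The proof also shows that $k$-\Sparse reduces to instances of $2$-\Sparse that have no violations.

\paragraph{A lower bound from an ETH for UEOPL.}
The following hypothesis was proposed in~\cite{BFHS26}.

\begin{conjecture}[Weak ETH for \UEOPL]
There is a constant $c$ such that, for every $\eps>0$, no algorithm solves all \UEOPL instances with $N\le n^c$ in time $\poly(N)\cdot2^{O(n^{1-\eps})}$.
\end{conjecture}

\begin{corollary}
Assume the Weak ETH for \UEOPL, and let $0<\eps\le1$. Then none of the problems in Theorem~\ref{thm:main} can be solved in time $M^{O((\log M)^{1-\eps})}$ on inputs of size $M$.
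\end{corollary}
\begin{proof}
When $N\le n^c$, the reduction takes time $2^{O(\sqrt n)}$. It therefore creates at most $2^{O(\sqrt n)}$ instances, each with $\log M=O(\sqrt n)$. An algorithm with the stated running time would solve all of them in time $2^{O(n^{1-\eps/2})}$.
\end{proof}

\paragraph{Cryptographic lower bounds.}
We use the following statement. It comes from composing the reductions and the hardness propositions in Appendix~K of~\cite{BFHS26}, where the parameters of each assumption are specified.

\begin{proposition}[\cite{BFHS26}]\label{prop:crypto}
Under the assumptions in any one row of Table~\ref{tab:crypto}, there is a family of \UEOPL instances with $N=\poly(\lambda)$ and $n=O(\log^2\lambda)$ that cannot be solved within the time shown in that row, with $\lambda$ in place of $M$. This holds for randomized algorithms that succeed with probability at least $2/3$ on every instance.
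\end{proposition}

\begin{corollary}
Every lower bound in Table~\ref{tab:crypto} holds for every problem in Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
On the instances of Proposition~\ref{prop:crypto}, the reduction runs in time $\poly(\lambda)$, so $\log M=O(\log\lambda)$. Solutions can be verified, so the error of a randomized algorithm can be reduced by repetition when several calls are needed.
\end{proof}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lp{0.52\linewidth}p{0.27\linewidth}}
\hline
\textbf{Source}&\textbf{Assumptions}&\textbf{Running time ruled out}\\
\hline
\cite{EFKP20}&Repeated squaring, with a strong Fiat--Shamir assumption&$M^{o(\log M)}$\\
\cite{KS17}&Private-key functional encryption and injective one-way functions, both with super-polynomial security&$2^{o((\log M)^{1+\eta})}$, for some $\eta>0$\\
\cite{BCH22}&LWE and iterated squaring&$\poly(M)$\\
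\cite{Cho26}&SIS and exponentially hard planted search&$\poly(M)$\\
\hline
\end{tabular}
\caption{Conditional lower bounds for the problems in Theorem~\ref{thm:main}, on inputs of size $M$.}
\label{tab:crypto}
\end{table}

\subsection{Techniques}\label{sec:tech}

The usual way to remove a circuit from a search problem is to replace each gate by a gadget. Here every available gadget is monotone, so we cannot negate. This is a real restriction. Some monotone functions computable in polynomial time need monotone circuits of super-polynomial size, even if arbitrary monotone real gates of fan-in two are allowed~\cite{Tar88,Pud97}. Hence no acyclic gadget can simulate a general \Tarski map. We first make the hard instances sparse, and then show that the obstruction disappears for sparse maps.

\paragraph{Making the instance sparse.}
As in~\cite{FGMS20,BFHS26}, we follow the line by a hierarchy of binary searches, each of which guesses checkpoints. From~\cite{CGLRY26} we take two devices: a loop through two variables that implements one search, and a mirrored copy of that search. In the earlier constructions an outer search reads every coordinate of a mirrored sub-instance, so the in-degree grows with the dimension.

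We instead store the whole recursion stack in the digits of one integer $p$. A sub-instance reads only $p$, and reports one bit by returning $p$ or $p+1$. Only the search variable is mirrored, and adding it to its mirror image cancels its digits. This gives in-degree two.

\paragraph{Computing on a carrier.}
For any Boolean function $h$, the map $p\mapsto p+h(p)$ is monotone on the integers. We call $p$ the \emph{carrier}. Rounded division exposes both $p+p_i$ and $p+1-p_i$ for every bit $p_i$ of $p$, and rounded averages act as AND and OR on such values. So any circuit can be evaluated on top of its own input.

\paragraph{Removing the carrier.}
To compute a monotone function with no carrier, we produce its output one bit at a time, and use the bits found so far as the carrier. The next bit says whether the last argument exceeds a threshold, and the negated threshold is a monotone function of one argument fewer. The comparison divides by a number that we may choose as large as we like. This makes the linear part of the gadget, and hence $\rho(A)$, small.

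\section{Reducing \UEOPL to \Sparse}

Fix a \UEOPL instance $(S,P,V)$ of size $N$ and an integer $r\ge2$. Put
\[
D=\lceil n/\log r\rceil,\qquad B=2^{rm},\qquad h_j=r^{D-j}\quad(0\le j\le D).
\]

\paragraph{Valid pairs.}
Call a vertex $v$ \emph{terminal} if it is a solution of type (U1) or (UV1). Call it \emph{regular} if $S(v)\ne v$, $P(S(v))=v$ and $V(S(v))>V(v)$. For a \emph{level} $i\ge0$, the pair $(i,v)$ is \emph{valid} if $v$ is terminal, or if $v$ is regular and $V(v)\le i<V(S(v))$. Let $\nxt(i,v)=S(v)$ if $v$ is regular and $V(S(v))=i+1$, and let $\nxt(i,v)=v$ otherwise. A \emph{collision} consists of two valid pairs with the same level and different vertices.

The next lemma is proved in Appendix~\ref{app:valid}.

\begin{lemma}\label{lem:valid}
The pair $(0,0)$ is valid, and if $(i,v)$ is valid then so is $(i+1,\nxt(i,v))$. A solution of the \UEOPL instance can be computed in polynomial time from a collision, or from a valid pair at a level $i\ge2^n$.
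\end{lemma}

\paragraph{Tasks and transcripts.}
A \emph{task of depth $j$} is a valid pair $(i,v)$ with $i+h_j\le r^D$. It asks for a vertex that is valid at level $i+h_j$. The \emph{root task} is $(0,0)$, and has depth $0$.

A \emph{transcript} is a number $t\in\bits{rm}$, read as $m$-bit blocks $c_1,\dots,c_r$ with $c_1$ the most significant. We \emph{apply} it to a task $(i,v)$ of depth $j<D$ as follows. Put $h=h_{j+1}$ and $c_0=v$. Let $q$ be the largest index in $\{0,\dots,r-1\}$ such that the pairs
\[
(i+h,c_1),\ \dots,\ (i+qh,c_q)
\]
are all valid. The result is the task $(i+qh,c_q)$ of depth $j+1$, together with the \emph{guess} $c_{q+1}$ for its answer.

\paragraph{Modules.}
The instance is a tree of \emph{modules}. A module has a depth $j\le D$, a sequence of signs $\sigma_1,\dots,\sigma_j\in\{+,-\}$, an input $p$ called its \emph{reference}, and an output variable $o$. The root has depth $0$, and its reference is the constant $0$.

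A module \emph{decodes} its reference in the following way. Let $p_1,\dots,p_j$ be the base-$B$ digits of $p\bmod B^j$, most significant first. Put $t_s=p_s$ if $\sigma_s=+$, and $t_s=B-1-p_s$ if $\sigma_s=-$. Apply $t_1,\dots,t_j$ in turn, starting from the root task. This gives the module's task $(i,v)$ and, when $j\ge1$, a last guess $c$. For a vertex $w$, define
\[
Q(p,w)=\begin{cases}\ind{c\le w}&\text{if }\sigma_j=+,\\ \ind{c\ge w}&\text{if }\sigma_j=-.\end{cases}
\]
At the root we set $Q=0$.

\paragraph{The equations.}
A module of depth $D$ is a \emph{leaf}. It has the single equation
\begin{equation}\label{eq:leaf}
o=p+Q(p,\nxt(i,v)).
\end{equation}
A module of depth $j<D$ has variables $a^+$, $a^-$ and $o$. For each $\sigma\in\{+,-\}$ it has two children, whose sign sequences extend its own by $\sigma$. The first child has reference $a^\sigma$, and we call its output $b^\sigma$. The second has reference $b^\sigma$, and we call its output $z^\sigma$. The equations are
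\begin{align}
a^\sigma&=\med\bigl(Bp,\ z^\sigma-1,\ Bp+B-1\bigr),\label{eq:search}\\
o&=\left\lfloor\frac{a^++\beta(a^+)+a^-+B}{2B}\right\rfloor,
\quad\text{where }\beta(a)=Q\bigl(\lfloor a/B\rfloor,\ a\bmod2^m\bigr).\label{eq:out}
\end{align}

Let $\ell=rmD+1$. We define $f$ by letting every variable range over $\bits\ell$ and capping every right-hand side at $2^\ell-1$. There are $2\cdot4^D-1$ variables. Each right-hand side reads at most two of them and has a circuit of size $\poly(N,r)$. It is also monotone, because adding a $\{0,1\}$-valued function of an integer to that integer gives a monotone map.

The following lemma is proved in Appendix~\ref{app:range}.

\begin{lemma}\label{lem:range}
Every fixed point of $f$ satisfies \eqref{eq:leaf}, \eqref{eq:search} and \eqref{eq:out} without the caps.
\end{lemma}

\paragraph{Correctness.}
Take a fixed point of $f$, and decode the reference of every module. Let $X$ contain the pair $(0,0)$, every pair found to be valid during this decoding, and the pair $(i+1,\nxt(i,v))$ for each leaf with task $(i,v)$. All members of $X$ are valid. If $X$ contains a collision, then Lemma~\ref{lem:valid} gives a solution.

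Otherwise we can fix one valid pair $(i,v_i)$ at each level $i$, in such a way that every member of $X$ is among the chosen pairs. Here we use Lemma~\ref{lem:valid} to fill the levels that $X$ misses. The vertices $v_i$ need not form a line, and they are used only in the analysis.

\begin{lemma}\label{lem:module}
Suppose that $X$ has no collision, and consider a module of depth $j$ with task $(i,v)$. Then $o=p+Q(p,v_{i+h_j})$. If $j<D$, then also $a^+=Bp+t^*$, where $t^*$ is the transcript with blocks $v_{i+h},\dots,v_{i+rh}$ and $h=h_{j+1}$.
\end{lemma}
\begin{proof}
We use induction from the leaves. At a leaf, $(i+1,\nxt(i,v))$ lies in $X$, so $\nxt(i,v)=v_{i+1}$ and the claim is \eqref{eq:leaf}.

Now let $j<D$, and put $\tau^+=t^*$ and $\tau^-=B-1-t^*$. Consider a child of sign $\sigma$ whose reference is $Bp+\alpha$ with $0\le\alpha<B$. We claim that its output is
\begin{equation}\label{eq:child}
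Bp+\alpha+\ind{\alpha\le\tau^\sigma}.
\end{equation}
The child's task is obtained by applying a transcript $t$ to $(i,v)$, where $t=\alpha$ if $\sigma=+$ and $t=B-1-\alpha$ if $\sigma=-$. Let $q$ be the index chosen in that step. The blocks $c_1,\dots,c_q$ of $t$ agree with those of $t^*$, since the corresponding pairs lie in $X$. By induction, the child compares $c_{q+1}$ with $w=v_{i+(q+1)h}$, which is block $q+1$ of $t^*$.

Either $q+1=r$, or $c_{q+1}$ is invalid at its level and so differs from $w$. In both cases $t-t^*$ has the same sign as $c_{q+1}-w$. The child therefore adds $\ind{t\le t^*}$ to its reference if $\sigma=+$, and $\ind{t\ge t^*}$ if $\sigma=-$. This proves \eqref{eq:child}.

By \eqref{eq:search} we have $a^\sigma=Bp+\alpha$ for some $0\le\alpha<B$. We rule out $\alpha\ne\tau^\sigma$.
\begin{itemize}
\item If $\alpha>\tau^\sigma$, then \eqref{eq:child} gives $b^\sigma=a^\sigma$, and then $z^\sigma=a^\sigma$. As $\alpha\ge1$, the right-hand side of \eqref{eq:search} is $a^\sigma-1$, a contradiction.
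\item If $\alpha<\tau^\sigma$, then $b^\sigma=a^\sigma+1$. Since $\alpha+1\le\tau^\sigma<B$, we can apply \eqref{eq:child} again to get $z^\sigma=a^\sigma+2$. The right-hand side of \eqref{eq:search} is then $a^\sigma+1$, a contradiction.
\end{itemize}
Hence $a^\sigma=Bp+\tau^\sigma$ for both signs, and so $a^++a^-=2Bp+B-1$. Equation \eqref{eq:out} now gives $o=p+\beta(a^+)$. The last block of $t^*$ is $v_{i+h_j}$, so $\beta(a^+)=Q(p,v_{i+h_j})$.
\end{proof}

At the root, Lemma~\ref{lem:module} shows that $a^+\bmod2^m$ is valid at level $r^D\ge2^n$. Lemma~\ref{lem:valid} turns this into a solution. We have proved the following.

\begin{theorem}\label{thm:sparse}
For every $r\ge2$, a \UEOPL instance of size $N$ with $n$-bit potentials reduces in time $\poly(N,r)\cdot4^{\lceil n/\log r\rceil}$ to an instance of $2$-\Sparse with no violations.
\end{theorem}

\section{Reducing \Sparse to \Rounded}

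A \emph{rounding circuit} is an acyclic circuit whose wires carry integers. Each gate reads at most three wires $y_j$ and computes $\lfloor\sum_j\alpha_jy_j+c\rfloor$, where $c$ and the $\alpha_j\ge0$ are dyadic rationals. We may also use ceilings, because $\lceil u\rceil=\lfloor u+1-2^{-s}\rfloor$ whenever $2^su$ is an integer.

\paragraph{Boolean functions on a carrier.}

\begin{lemma}\label{lem:carrier}
Given a Boolean circuit $h:\bits e\to\{0,1\}$, we can build in polynomial time a rounding circuit that maps every $p\in\Z$ to $p+h(p\bmod2^e)$.
\end{lemma}
\begin{proof}
Let $p_i=\lfloor p/2^i\rfloor\bmod2$. Compute $q=\lfloor p/2^{i+1}\rfloor$ and $q'=\lfloor(p+2^i)/2^{i+1}\rfloor$. We have $\lfloor p/2^i\rfloor=2q+p_i=2q'-p_i$, and therefore
\[
p+p_i=\bigl\lceil(1-2^{-i})p+2q'\bigr\rceil,\qquad
p+(1-p_i)=\bigl\lceil(1-2^{-i})p+2q+1\bigr\rceil .
\]
Both expressions have non-negative coefficients. By De Morgan's laws, we may assume that $h$ uses only AND and OR gates, applied to constants, input bits and negated input bits. Represent a truth value $u$ by $p+u$. If $y$ and $z$ represent $u$ and $v$, then $\lfloor(y+z)/2\rfloor$ represents $u\wedge v$ and $\lceil(y+z)/2\rceil$ represents $u\vee v$.
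\end{proof}

\paragraph{Monotone functions of bounded arity.}
In the next lemma the function may depend arbitrarily on a parameter $p$, which serves as the carrier. The other arguments need no carrier. We do not assume that the function is monotone in them, but we can find a violation whenever the simulation fails.

\begin{lemma}\label{lem:universal}
Fix $k\ge0$. Let $\varphi:\bits e\times\bits\ell^k\to\bits w$ be given by a Boolean circuit, and write $\varphi_p(x)=\varphi(p\bmod2^e,x)$. Let $\delta\le1$ be a power of two. In time polynomial in the size of $\varphi$ and in $\log(1/\delta)$, we can build a rounding circuit $G(p,x)$ whose \emph{offset} $g(p,x)=G(p,x)-2^wp$ has the following properties.
\begin{enumerate}
\item[(a)] For all $p\in\Z$ and $x\in\Z^k$,
\[
-(2^w-1)\,\delta\|x\|\ \le\ g(p,x)\ \le\ (2^w-1)(1+\delta\|x\|).
\]
\item[(b)] Given $p\in\Z$ and $x\in\bits\ell^k$ with $g(p,x)\ne\varphi_p(x)$, we can find a violation of $\varphi_p$ in polynomial time.
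\end{enumerate}
The number of gates of $G$ does not depend on $\delta$.
\end{lemma}
\begin{proof}
For $k=0$ and $w=1$ this is Lemma~\ref{lem:carrier}, where we read $\|x\|$ as $0$. We alternate two inductive steps.

\emph{Step 1: from $w=1$ to all $w$, for the same $k$.}
For $0\le i<w$, write a parameter $P$ as $2^ip+q$ with $q\in\bits i$, and define
\[
\psi^i_P(x)=\ind{\varphi_p(x)\ge(2q+1)2^{w-i-1}}.
\]
This depends on $P$ only modulo $2^{e+i}$. If $q$ consists of the top $i$ bits of $\varphi_p(x)$, then $\psi^i_P(x)$ is the next bit.

Build a circuit for $\psi^i$ with the given $\delta$, and let $g_i$ be its offset. That circuit outputs $2P+g_i(P,x)$, since its range is $\bits1$. In the case $w=1$ we will in fact construct the stronger circuit $G_i(P,x)=P+g_i(P,x)$, from which the former is obtained by adding $P$. Lemma~\ref{lem:carrier} has this stronger form, and so does Step~2 below. Now put
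\[
P_0=p,\qquad P_{i+1}=P_i+G_i(P_i,x)=2P_i+g_i(P_i,x),\qquad G=P_w .
\]
Then $g=\sum_i2^{w-1-i}g_i(P_i,x)$, which gives (a).

For (b), note that as long as $g_i(P_i,x)=\psi^i_{P_i}(x)$, the number $P_{i+1}-2^{i+1}p$ consists of the top $i+1$ bits of $\varphi_p(x)$. So if $g\ne\varphi_p(x)$, there is a first index $i$ at which this equality fails. At that index we obtain a violation of $\psi^i_{P_i}$. This function is a threshold of $\varphi_p$, so the same pair is a violation of $\varphi_p$.

\emph{Step 2: from $k-1$ and all $w$, to $k$ and $w=1$.}
We construct a circuit that outputs $p+g(p,x)$. Write $x=(x',y)$. Binary search on the last argument computes a number $\gamma=\gamma_p(x')\in\{0,\dots,2^\ell\}$ such that
\begin{equation}\label{eq:gamma}
\gamma<2^\ell\ \Rightarrow\ \varphi_p(x',\gamma)=1,\qquad\qquad
\gamma>0\ \Rightarrow\ \varphi_p(x',\gamma-1)=0 .
\end{equation}
This does not require monotonicity. Let $\chi_p(x')=2^\ell-\gamma_p(x')\in\bits{\ell+1}$. Let $H$ be the circuit for $\chi$ given by induction with $\delta=1$, and let $\eta=H-2^{\ell+1}p$ be its offset. Put $K=2^{\ell+3}/\delta$, and add the gate
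\[
\left\lceil\frac{(K-2^{\ell+1})\,p+H(p,x')+y+1-2^\ell}{K}\right\rceil
=p+\left\lceil\frac EK\right\rceil,
\qquad\text{where }E=\eta+y+1-2^\ell .
\]
Thus $g=\lceil E/K\rceil$.

Property (a) for $H$ gives $|E|\le2^{\ell+2}(1+\|x\|)$, and hence $|E/K|\le\frac\delta2(1+\|x\|)$. If $|E/K|<1$, then $g\in\{0,1\}$. Otherwise $\|x\|\ge1$, and so $|E/K|\le\delta\|x\|$. In both cases $-\delta\|x\|\le g\le1+\delta\|x\|$, which is (a).

For (b), let $x\in\bits\ell^k$. There are two cases.
\begin{itemize}
\item Suppose that $\eta\ne\chi_p(x')$. Induction gives a violation of $\chi_p$, that is, points $u\le v$ with $\gamma_p(u)<\gamma_p(v)$. By \eqref{eq:gamma}, the points $(u,\gamma_p(u))\le(v,\gamma_p(v)-1)$ have values $1$ and $0$ under $\varphi_p$. They form a violation.
\item Suppose that $\eta=\chi_p(x')$. Then $E=y+1-\gamma$ and $|E|<K$, so $g=\ind{y\ge\gamma}$. If $g=1$ and $\varphi_p(x)=0$, then $(x',\gamma)\le x$ is a violation. If $g=0$ and $\varphi_p(x)=1$, then $x\le(x',\gamma-1)$ is a violation.
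\end{itemize}

\emph{Size.}
Unrolling the induction gives $w(\ell+1)^k$ applications of Lemma~\ref{lem:carrier}. Each is to a circuit that evaluates $\varphi$ at most $(\ell+1)^k$ times and performs a polynomial amount of arithmetic. This is polynomial for fixed $k$. The number $\delta$ affects only the coefficients of the outermost Step~2 gates.
\end{proof}

\paragraph{Closing the loops.}

\begin{theorem}\label{thm:rounded}
Fix $k$ and a rational $\theta\in(0,1]$. Then $k$-\Sparse reduces in polynomial time to instances of \Rounded with $\rho(A)<\theta$ and at most three non-zero entries per row. It also reduces in polynomial time to simple instances of \Rounded.
\end{theorem}
\begin{proof}
Let $f:\bits\ell^d\to\bits\ell^d$ be the input. Apply Lemma~\ref{lem:universal} to each $f_i$, with $e=0$ and $w=\ell$, and feed in the constant $p=0$. Call the resulting circuit $G_i$. Let $\Delta$ bound the number of gates in each $G_i$. Since $\Delta$ does not depend on $\delta$, we can choose a power of two with polynomially many bits such that
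\[
\delta\le\min\bigl(2^{-2\ell-1},\ \theta^\Delta2^{-\ell-1}\bigr).
\]
Create one variable and one equation for each gate, and identify the output of $G_i$ with the input variable $x_i$. We call $x=(x_1,\dots,x_d)$ the \emph{main variables}. The result is a rounded system with a non-negative matrix $A$ that has at most three non-zero entries per row.

\emph{Solutions.}
Every integer solution satisfies $x_i=G_i(x)$ for all $i$. By (a),
\[
\|x\|\le2^\ell(1+\delta\|x\|)\le2^\ell+\tfrac14\|x\|,
\]
so $\|x\|\le\frac43\cdot2^\ell$ and $2^\ell\delta\|x\|\le\frac23$. Applying (a) again and using integrality gives $x\in\bits\ell^d$. Now either $f(x)=x$, or (b) gives a violation of some $f_i$. In the latter case, setting the coordinates that $f_i$ does not read to zero gives a violation of $f$.

\emph{The spectral radius.}
For a gate $u$ of $G_i$, let $\lambda_u\ge0$ be its value when all floors and additive constants are deleted and all main inputs are set to $1$. On the input $t\one$, the true value of $u$ is $\lambda_ut+O(1)$ as $t\to\infty$. By (a), the output gate has $\lambda_u\le2^\ell\delta$.

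Suppose that $\rho(A)\ge\theta$. The Perron--Frobenius theorem gives a non-zero vector $v\ge0$ with $Av\ge\theta v$. Let $\mu$ be the largest entry of $v$ on the main variables. By induction along each circuit, a gate $u$ at depth $s$ has $v_u\le\theta^{-s}\lambda_u\mu$. At the output gates this gives
\[
\mu\le\theta^{-\Delta}2^\ell\delta\mu\le\mu/2 .
\]
So $\mu=0$, and the same bound then gives $v=0$. This is a contradiction.

\emph{Simple instances.}
Take $\theta=1$, and write each gate as $\lfloor(\sum_jn_jy_j+c)/2^s\rfloor$ with integers $n_j\ge0$ and $c$. Compute the numerator from the $y_j$ and the constants $\pm1$ by repeated doubling and addition. Then halve it $s$ times, rounding down each time. The new circuits have polynomial size and compute the same functions, so the analysis of solutions is unchanged. For $\theta=1$ the spectral argument does not depend on $\Delta$, so it also still applies.
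\end{proof}

\section{Reducing \Rounded to Games, Sandpiles and Min-Max Equations}

\paragraph{A bounding box.}
Let $(A,b)$ be an instance of \Rounded, and put $F(x)=\lfloor Ax+b\rfloor$. Choose an integer $\kappa\ge\|b\|+1$ for which $z=\kappa(I-A)^{-1}\one$ is integral. Then $z>0$ and $Az=z-\kappa\one$, and so
\begin{equation}\label{eq:box}
-z\le x\le z\quad\Longrightarrow\quad-z+\one\le Ax+b\le z-\one .
\end{equation}
In particular, $F$ maps the integer points of $[-z,z]$ into $[-z,z]$. Replacing $x$ by $x+z$ turns the system into $x=\lfloor Ax+b'\rfloor$, where $b'=b+\kappa\one\ge\one$, and turns the box into $[0,2z]$.

In the next three lemmas $(A,b)$ is simple. Thus $A$ has zero diagonal, its entries lie in $\{0,\frac12,1,2\}$, and $b$ and $b'$ are integral.

\paragraph{Network games.}

\begin{lemma}\label{lem:game}
Simple instances of \Rounded reduce in polynomial time to \Game, with each player influenced by at most two others and with weights in $\{\frac12,1,2\}$.
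\end{lemma}
\begin{proof}
Put $g_{ij}=A_{ij}$, $\alpha_i=b'_i-\frac14$ and $U_i=2z_i$. Completing the square shows that player $i$ wants the action closest to $(Ax+b')_i-\frac14$. Since $(Ax+b')_i$ is a multiple of $\frac12$, the unique closest integer is $\lfloor(Ax+b')_i\rfloor$. By \eqref{eq:box} this is an available action. So every equilibrium solves $x=\lfloor Ax+b'\rfloor$.
\end{proof}

If these players may choose real actions, then \eqref{eq:box} shows that all best responses are interior. The game then has the unique equilibrium $(I-A)^{-1}\alpha$. Its hardness is therefore caused entirely by the indivisibility of the actions.

\paragraph{Sandpiles.}

\begin{lemma}\label{lem:sand}
\Sand reduces to \Rounded, and simple instances of \Rounded reduce to \Sand, both in polynomial time.
\end{lemma}
\begin{proof}
Given a sandpile, put $A_{ij}=e_{ji}/\deg_i$ and $b_i=c_i/\deg_i$. If each vertex $j$ is fired $x_j\in\Z$ times, then the number of chips at $i$ becomes
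\[
c_i+\sum_je_{ji}x_j-\deg_ix_i=\deg_i\cdot(Ax+b-x)_i .
\]
This is a stable configuration exactly when $x=\lfloor Ax+b\rfloor$. The matrix $A$ is similar to the transpose of the transition matrix of the random walk killed at the sink. As the sink is reachable, $\rho(A)<1$. In particular, $x$ can be recovered from the final configuration by solving a linear system.

Conversely, given a simple instance, let the vector $\deg$ be a positive multiple of $(I-A^{\mathsf T})^{-1}\one$ whose entries are even integers. Put $e_{ji}=\deg_iA_{ij}$ and $c_i=\deg_ib'_i$, which are non-negative integers. We have $\sum_ie_{ji}=(A^{\mathsf T}\deg)_j<\deg_j$, so we can direct the remaining edges of each vertex $j$ to the sink. The system associated with this sandpile is $(A,b')$.
\end{proof}

\paragraph{Min-max equations.}
We first extend rounded halving to a continuous monotone circuit. The extended system may have fractional solutions. We deal with these by the divide-and-conquer method that was used in~\cite{EPRY20} to place \Tarski in $\mathsf{PPAD}$.

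\begin{lemma}\label{lem:minmax}
Simple instances of \Rounded reduce to \MinMax by a polynomial-time Turing reduction.
\end{lemma}
\begin{proof}
\emph{Halving without a floor.}
Choose $s\ge1$ with $2^s\ge\|z\|$. On a real input $y$, start with $(p,q)=(2y,0)$. For $c=2^{s-1},\dots,2,1$ in turn, update
\[
(p,q)\ \leftarrow\ \bigl(\max(p,q)-c,\ \min(p,q)+c\bigr).
\]
Output $(\max(p,q)-1)/2$. Every operation is monotone, so the output is monotone in $y$.

At all times $(p,q)=(y+w,y-w)$, where $w$ starts at $y$ and is updated by $w\leftarrow|w|-c$. If $|y|\le2^s$, then $|w|\le c$ after the step with constant $c$. If $y$ is also an integer, then only the last step changes the parity of $w$. So in the end $|w|=1$ for even $y$, and $w=0$ for odd $y$. The output $(y+|w|-1)/2$ is therefore $\lfloor y/2\rfloor$.

Substituting this circuit for every rounded halving gives a monotone map $\Phi:\mathbb R^d\to\mathbb R^d$. It agrees with $F$ on the integer points of $[-z,z]$.

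\emph{One oracle call.}
We maintain integer vectors $-z\le l\le u\le z$ with $F(l)\ge l$ and $F(u)\le u$, starting from $l=-z$ and $u=z$. By monotonicity, $\Phi$ maps the real box $[l,u]$ into itself. So every solution of
\begin{equation}\label{eq:real}
x=\max\bigl(l,\min(u,\Phi(x))\bigr)
\end{equation}
lies in $[l,u]$ and is a fixed point of $\Phi$.

To write \eqref{eq:real} as an instance of \MinMax, represent a value $y$ by $\frac12+y/2^{s+3}$. This representation commutes with minima, maxima and averages, and $\amp$ doubles any value with $|y|\le2^{s+1}$. Addition is an average followed by a doubling, and halving is an average with the value zero. The constants are dyadic, so they can be built from $0$ and $1$ by averaging. In any solution, the final minimum and maximum force $x$ into $[l,u]$. All wires then have absolute value at most $2^{s+1}$, so no amplifier is clipped and the simulation is exact.

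\emph{Shrinking the box.}
Let $x$ be the solution returned by the oracle. If it is integral, then $F(x)=x$ and we are done. Otherwise,
\[
F(\lfloor x\rfloor)=\Phi(\lfloor x\rfloor)\le\Phi(x)=x,
\]
so $F(\lfloor x\rfloor)\le\lfloor x\rfloor$ by integrality. Likewise $F(\lceil x\rceil)\ge\lceil x\rceil$. Thus the boxes $[l,\lfloor x\rfloor]$ and $[\lceil x\rceil,u]$ both satisfy our invariant. They are disjoint, so one of them contains at most half of the integer points of $[l,u]$, and we continue with that one. The process ends after at most $1+\sum_i\log(2z_i+1)$ calls.
\end{proof}

The remaining directions are routine, and are proved in Appendix~\ref{app:back}.

\begin{lemma}\label{lem:back}
Each of \Rounded, \Game and \MinMax reduces in polynomial time to instances of $2$-\Sparse with no violations.
\end{lemma}

\paragraph{Proof of the main theorem.}
Theorem~\ref{thm:rounded} reduces $k$-\Sparse to both restricted forms of \Rounded. Lemmas~\ref{lem:game}, \ref{lem:sand} and~\ref{lem:minmax} continue from simple instances to \Game, \Sand and \MinMax. Lemmas~\ref{lem:sand} and~\ref{lem:back} lead from all four problems back to $2$-\Sparse, which is a special case of $k$-\Sparse. This proves the first part of Theorem~\ref{thm:main}.

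For the second part, apply Theorem~\ref{thm:sparse} with $r=2^{\lceil\sqrt n\rceil}$. Then $\lceil n/\log r\rceil\le\lceil\sqrt n\rceil$, so the reduction takes time $\poly(N)\cdot2^{O(\sqrt n)}$. Composing it with the polynomial-time reductions of the first part preserves this bound.\qed

\appendix

\section{Proof of Lemma~\ref{lem:valid}}\label{app:valid}

\begin{proof}
Every vertex that is not fixed by $S$ is terminal or regular. Since $S(0)\ne0$ and $V(0)=0$, the pair $(0,0)$ is valid.

Let $(i,v)$ be valid. If $\nxt(i,v)=v$, then $v$ is terminal, or $v$ is regular with $V(S(v))>i+1$. In both cases $(i+1,v)$ is valid. Otherwise $v$ is regular, and $u=S(v)$ has potential $i+1$. If $S(u)=u$, then $P(S(u))=P(u)=v\ne u$, so $u$ is terminal. If $S(u)\ne u$, then $u$ is terminal or regular. In every case $(i+1,u)$ is valid.

No regular vertex is valid at a level $i\ge2^n$. So a valid vertex at such a level is terminal, and hence a solution.

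Finally, let $(i,u)$ and $(i,v)$ be a collision. If either vertex is terminal, we return it. Otherwise both are regular, and we may assume that $V(u)\le V(v)$. Then $V(u)\le V(v)\le i<V(S(u))$, so $u$ and $v$ form a solution of type (UV3).
\end{proof}

\section{Proof of Lemma~\ref{lem:range}}\label{app:range}

\begin{proof}
Let $R_j=2B^j-2$. Then $R_0=0$, $BR_j+B\le R_{j+1}$ and $R_D+1=2^\ell-1$. We prove the following by induction from the leaves. If a module of depth $j$ has reference $p\le R_j$, then no cap is active in it or its descendants, and $o\le p+1$.

For a leaf this is immediate from \eqref{eq:leaf}. For $j<D$, the right-hand side of \eqref{eq:search} is at most $Bp+B-1\le R_{j+1}-1$, so it is not capped. The induction hypothesis applies to the first child of each sign, and gives $b^\sigma\le a^\sigma+1\le R_{j+1}$. It therefore applies to the second child too. The numerator in \eqref{eq:out} is at most $2Bp+3B-1$. So the right-hand side of \eqref{eq:out} is at most $p+1$, and it is not capped.

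The root has $p=0=R_0$, which completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:back}}\label{app:back}

\begin{proof}
Consider first a \emph{clamped system}
\[
x_i=\med\bigl(l_i,\ \lfloor(Ax+b)_i\rfloor,\ u_i\bigr),
\]
where $A\ge0$ and $l\le u$ are integer vectors. By \eqref{eq:box}, an instance of \Rounded reduces to such a system with $l=-z$ and $u=z$. An instance of \Game reduces to one with $A=(g_{ij})$, $b=\alpha+\frac12\one$, $l=0$ and $u=U$, since the right-hand side is then a best response.

Let $q$ be a common denominator of the entries of $A$. Introduce variables $s_{ij}$ with equations $s_{ij}=s_{i,j-1}+qA_{ij}x_j$, where $s_{i0}=0$, and replace $(Ax)_i$ by $s_{id}/q$. Each equation is now monotone and reads at most two variables. Choose $\ell$ so that the interval $[-2^{\ell-1},2^{\ell-1}-1]$ contains every $l_i$ and $u_i$, and every partial sum that arises for $x\in[l,u]$. Clamp all right-hand sides to this interval, and shift it to $\bits\ell$. At a fixed point we have $x\in[l,u]$, so the new clamps are inactive and $x$ solves the system.

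For \MinMax we use the standard rounding argument for piecewise-linear fixed points~\cite{EY10}. Let $\Psi$ be the vector of right-hand sides and let $q=2^\ell-1$. The map $f(X)=\lfloor q\,\Psi(X/q)\rfloor$ on $\bits\ell^d$ is monotone, and each coordinate reads at most two inputs. A fixed point $X$ gives a point $\hat x=X/q$ with $\|\hat x-\Psi(\hat x)\|<1/q$.

Each $\Psi_i$ has at most three linear pieces. For each $i$, select a piece whose closed region contains $\hat x$. Now minimize $\|x-\Psi(x)\|$ over those $x\in[0,1]^d$ that lie in all of the selected regions. This is a linear program whose optimum is less than $1/q$. Its coefficients are bounded multiples of $\frac14$, so by Cramer's rule its optimum is either $0$ or at least $2^{-O(d\log d)}$. For a large enough $\ell=\poly(d)$, the optimum is therefore $0$. An optimal vertex is then an exact rational solution.
\end{proof}

\end{document}
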